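# A short proof that \*-continuous Kleene ω-algebras are iteration semiring-semimodule pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ésik, Fahrenberg and Legay proved that every finitary or non-finitary \*-continuous Kleene ω-algebra is an iteration semiring-semimodule pair. Their proof first develops a theory of suprema of regular and ω-regular languages. We give a proof of about one page that needs no such theory. It also proves more: all the \*-continuity assumptions can be replaced by the single inequality $(x^*x)^\omega\le x^\omega$, which is necessary as well as sufficient.

## 1. Previous results and what is new

Iteration semiring-semimodule pairs are the standard equational setting for Büchi automata [1, 7]. They are defined by four Conway identities and, for every finite group, a star identity and an omega identity. Ésik and Kuich [7] proved that complete pairs and bi-inductive pairs satisfy these identities. The first hypothesis provides all infinite sums, and the second provides greatest fixed points. Ésik, Fahrenberg and Legay proved the following theorem, which assumes neither. All terms are defined in Section 2.

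**Theorem A** ([4, Theorem 6.2]). *Every finitary or non-finitary \*-continuous Kleene ω-algebra is an iteration semiring-semimodule pair.*

The theorem also appears in the journal version with Quaas [6]. The simplest earlier proof I know is that of [4], and my comparison is with that text. It has four stages.

1. An induction on regular expressions shows that the action preserves suprema of regular languages (Lemma 4.3, using Lemmas 4.1 and 4.2).
2. An induction on finite families of regular expressions, with an exponential size measure, shows the same for infinite products. This gives suprema of ω-regular languages (4.4–4.9).
3. An induction on dimension proves the *path formula*: each entry of $M^\omega$ is the supremum of the weights of the infinite paths from that state (Lemma 6.1). Later work [2, 5] quotes this formula.
4. The sum-omega identity is proved separately, and a further induction gives the group identities.

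**What is new.** We replace the path formula by two easy bounds on $M^\omega$, which coincide on the matrices we need. The key step handles a run of loops labelled $d$ by raising each $d$ to $d^*$. Since $d^*d^*=d^*$, all nonempty runs then have the same weight, and only finite sums ever have to be distributed over an infinite product. The sum-omega identity and the omega group identities become instances of one statement.

The proof uses no regular or ω-regular languages and no free algebras. It gives the following stronger result.

**Theorem B.** *Let $S$ be any Kleene algebra and $V$ an $S$-semimodule. Suppose an infinite product is defined on finitary sequences and satisfies Ax1–Ax3. Then $(S,V)$ is an iteration semiring-semimodule pair if and only if*

$$(x^*x)^\omega\le x^\omega\qquad\text{for all }x\in S. \tag{P}$$

Theorem A follows in one line, from one instance of Ax4. Neither Ax0 nor the \*-continuity of $S$ is needed.

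State elimination, which underlies the block formulas for matrices, is classical [3]. The observation that every infinite word labels a path in a group matrix is taken from [4]. Lemma 1 below is a small special case of [4, Corollary 4.6], and we prove it directly. No result of [4] is assumed.

## 2. Definitions and standard facts

### Kleene algebras

We write $+$ for the join, and $x\le y$ for $x+y=y$. A *Kleene algebra* is an idempotent semiring $S$ with an operation $^*$ such that $1+xx^*=x^*=1+x^*x$ and

$$y+xz\le z\ \Rightarrow\ x^*y\le z,\qquad\qquad y+zx\le z\ \Rightarrow\ yx^*\le z. \tag{Ind}$$

It is *\*-continuous* if $xy^*z=\sup_r xy^rz$ for all $x,y,z$. We use two textbook facts [8].

**(K1)** In every Kleene algebra, $x^r\le x^*=x^*x^*$ for all $r\ge0$, and $xz=zy$ implies $x^*z=zy^*$. Moreover,

$$(x+y)^*=(x^*y)^*x^*,\qquad (xy)^*=1+x(yx)^*y. \tag{1}$$

**(K2)** The $n\times n$ matrices over a Kleene algebra form a Kleene algebra, with

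$$\begin{pmatrix}a&b\\c&d\end{pmatrix}^{*}=
\begin{pmatrix}(a+bd^*c)^*&(a+bd^*c)^*bd^*\\(d+ca^*b)^*ca^*&(d+ca^*b)^*\end{pmatrix}$$

for square blocks $a,d$. In particular, the first rule of (Ind) holds for a square matrix $x$ and columns $y,z$, as one sees by padding with zero columns.

### Infinite products

Let $V$ be a unitary left $S$-semimodule. Its addition is idempotent, it is ordered in the same way as $S$, and the action is monotone.

A sequence in $S$ is *finitary* if all its terms are finite products of elements of one finite set. It is *finite-valued* if it has only finitely many distinct terms. Finite-valued sequences and their regroupings are finitary.

An *infinite product* assigns an element $\prod_k x_k\in V$ to a sequence $(x_k)_{k\ge0}$. We put $x^\omega=\prod_k x$. The axioms of [4] are as follows; each displayed supremum is required to exist.

- **Ax0.** $xy^*v=\sup_r xy^rv$.
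- **Ax1.** $\prod_k x_k=x_0\prod_k x_{k+1}$.
- **Ax2.** The product is unchanged if the sequence is cut into consecutive finite blocks and each block is replaced by its product.
- **Ax3.** $\prod_k x_k(y+z)=\sup\{\prod_k x_kt_k : t_0,t_1,\ldots\in\{y,z\}\}$.
- **Ax4.** $\prod_k x^*y_k=\sup\{\prod_k x^{r_k}y_k : r_0,r_1,\ldots\ge0\}$.

A *\*-continuous Kleene ω-algebra* is such a pair $(S,V)$ in which $S$ is \*-continuous and Ax0–Ax4 hold. In the *finitary* version, the product is defined, and the axioms are required, only for finitary sequences. The non-finitary version restricts to the finitary one with the same operations $^*$ and $^\omega$, so it suffices to treat the finitary version.

### Iteration pairs

A pair with operations $^*$ and $^\omega$ is a *Conway pair* if it satisfies (1) and

$$(xy)^\omega=x(yx)^\omega, \tag{2}$$

$$(x+y)^\omega=(x^*y)^\omega+(x^*y)^*x^\omega. \tag{3}$$

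Omega is extended to square matrices recursively by

$$\begin{pmatrix}a&b\\c&d\end{pmatrix}^{\omega}=
\begin{pmatrix}(a+bd^*c)^\omega+(a+bd^*c)^*bd^\omega\\(d+ca^*b)^\omega+(d+ca^*b)^*ca^\omega\end{pmatrix}.$$

In a Conway pair the choice of blocks does not matter [1]. We always take $d$ to be $1\times1$, so that $M^\omega$ is well defined before the Conway identities have been proved.

Write $\Omega(M)$ for the first entry of $M^\omega$. Thus $\Omega(M)=M_{11}^\omega$ in dimension $1$, and in higher dimension

$$\Omega(M)=\Omega(N)+(N^*b)_1\,d^\omega,\qquad\text{where } N=a+bd^*c. \tag{4}$$

Given a finite group $G$ and elements $x_g\in S$ for $g\in G$, let $M_G=(x_{g^{-1}h})_{g,h\in G}$ and $x=\sum_g x_g$. A Conway pair is an *iteration semiring-semimodule pair* if it satisfies all the *group identities*

$$\sum_j (M_G^*)_{1j}=x^*,\qquad\qquad \Omega(M_G)=x^\omega. \tag{5}$$

## 3. The proof

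Throughout this section, $S$ is a Kleene algebra and Ax1–Ax3 hold for finitary sequences.

**Lemma 1.** *If $X_0,X_1,\ldots$ are nonempty subsets of one finite subset of $S$, then*

$$\prod_k\Big(\sum X_k\Big)=\sup\Big\{\prod_k s_k : s_k\in X_k\text{ for all }k\Big\}.$$

*Proof.* Suppose a finite-valued sequence has the term $y+z$ at every position in a set $I$. Then its product is the supremum of the products obtained by choosing $y$ or $z$ independently at these positions. For finite $I$, this follows from Ax1 and distributivity. For infinite $I$, cut the sequence after each position in $I$ and apply Ax2 and Ax3.

Only finitely many sets $X$ occur among the $X_k$. Take them in turn. Split one summand off $\sum X$ at all positions where $X_k=X$, then another wherever the remaining sum was chosen, and so on. After $\sum_X(|X|-1)$ rounds we have exactly the sequences with $s_k\in X_k$. The lemma follows because a supremum of suprema is the supremum of the union. ∎

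Taking $X_k=\{s_k,t_k\}$ gives a form of monotonicity:

$$\prod_k s_k\le\prod_k t_k\quad\text{if }s_k\le t_k\text{ for all }k\text{ and both sequences are finite-valued.} \tag{Mon}$$

A *path* in an $n\times n$ matrix $M$ is an infinite sequence $i_0,i_1,\ldots$ of states in $\{1,\ldots,n\}$ with $i_0=1$. The step $i\to j$ has *label* $M_{ij}$. The *weight* of a path, or of a finite piece of it, is the product of its labels.

**Lemma 2.** *Let $M$ be an $n\times n$ matrix over $S$.*

*(a) Every path in $M$ has weight at most $\Omega(M)$.*

*(b) If $pp\le p$ and every entry of $M$ is at most $p$, then $\Omega(M)\le p^\omega$.*

*Proof.* We use induction on $n$. For $n=1$, (a) is trivial and (b) follows from (Mon). Let $n>1$, and use the notation of (4).

(a) Let $w$ be the weight of a path. Cut the path at every visit to a state other than $n$, and let $j_0=1,j_1,j_2,\ldots$ be the states at these visits. A piece from $i$ to $j$ has weight $a_{ij}$ or $b_id^rc_j$ with $r\ge0$. In either case this is at most $N_{ij}$.

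If there is a last such visit $j_m$, the path stays at $n$ afterwards. By Ax1,

$$w\le N_{j_0j_1}\cdots N_{j_{m-1}j_m}\,b_{j_m}d^\omega\le(N^mb)_1\,d^\omega\le(N^*b)_1\,d^\omega\le\Omega(M).$$

Otherwise, replace the label $d$ of every step $n\to n$ by $d^*$. By (Mon), this does not decrease the weight. Since $d^*d^*=d^*$, a piece from $i$ to $j$ now has weight

$$a_{ij},\qquad b_ic_j\qquad\text{or}\qquad b_id^*c_j.$$

Each of these is at most $N_{ij}$, and the sequence of weights of the pieces is now finite-valued. Hence Ax2, (Mon) and the induction hypothesis give

$$w\le\prod_k N_{j_kj_{k+1}}\le\Omega(N)\le\Omega(M).$$

(b) From $c_j+dp\le p$ and (Ind) we get $d^*c_j\le p$, so every entry of $N$ is at most $p$. The column $u$ with all entries $p$ therefore satisfies $b+Nu\le u$, and (Ind) gives $N^*b\le u$. By (4), the induction hypothesis, (Mon) and Ax1,

$$\Omega(M)\le p^\omega+p\,p^\omega=p^\omega.\qquad ∎$$

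**Proposition 3.** *Assume (P). If every row of a square matrix $M$ has the same set $X$ of entries, then $\Omega(M)=(\sum X)^\omega$.*

*Proof.* Put $x=\sum X$ and $p=x^*x$, so that $x\le p$ and $pp\le p$. Every element of $X$ occurs in every row, so every sequence over $X$ labels a path. Lemma 1, Lemma 2(a), Lemma 2(b) and (P), in this order, give

$$x^\omega=\sup\Big\{\prod_k s_k : s_k\in X\Big\}\ \le\ \Omega(M)\ \le\ p^\omega\ \le\ x^\omega.\qquad ∎$$

**Proof of Theorem B.** Condition (P) is necessary: put $y=x$ in (3). Conversely, assume (P). We check each identity.

- The identities (1) hold by (K1).
- Identity (2) follows by applying Ax1 and Ax2 to the sequence $x,y,x,y,\ldots$.
- For (3), apply Proposition 3 to $M=\begin{pmatrix}y&x\\y&x\end{pmatrix}$. Here $N=y+xx^*y=x^*y$ and $bd^\omega=xx^\omega=x^\omega$, so (4) gives
$$(x+y)^\omega=\Omega(M)=(x^*y)^\omega+(x^*y)^*x^\omega.$$
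- The omega identity in (5) is Proposition 3 for $M=M_G$.
- For the star identity in (5), let $E$ be the all-ones matrix and $D=\operatorname{diag}(x,\ldots,x)$. Then $M_GE=ED$. By (K1) and (K2), $M_G^*E=ED^*$ and $D^*=\operatorname{diag}(x^*,\ldots,x^*)$. So every row of $M_G^*$ sums to $x^*$. ∎

**Proof of Theorem A.** By Ax4 with $y_k=x$, followed by Ax2,

$$(x^*x)^\omega=\sup_{r_0,r_1,\ldots\ge0}\ \prod_k x^{r_k+1}=x^\omega.$$

Thus (P) holds and Theorem B applies. ∎

## 4. The hypotheses of Theorem B

This section is not needed for the proof. It shows that (P) does not follow from Ax1–Ax3, and that Theorem B covers products for which both Ax0 and Ax4 fail.

Let $S$ be the Kleene algebra of all languages over $\{a,b,c\}$. Let $V=\{0<1<\infty\}$, with maximum as addition and the usual multiplication, where $0\cdot\infty=0$. Define $h(L)$ to be $0$, $1$ or $\infty$ according as $L$ is empty, finite and nonempty, or infinite. Then $h$ is a semiring homomorphism, so $Lv=h(L)v$ makes $V$ an $S$-semimodule. Ax0 fails, since $\{a\}^*\cdot1=\infty$ while $\{a\}^r\cdot1=1$ for all $r$.

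**A product violating (P).** Let $\prod_k L_k$ be $0$ if some $L_k$ is empty, and $\max_k h(L_k)$ otherwise. Ax1 and Ax2 hold because $h$ is multiplicative. In Ax3 the supremum is attained by always choosing whichever of $y,z$ has the larger value of $h$. But $\{a\}^\omega=1$ and $(\{a\}^*\{a\})^\omega=\infty$.

**A product satisfying (P) but not Ax4.** Call a word *tame* if it is finite or ultimately periodic. Modify the preceding product by raising its value to $\infty$ whenever some word $u_0u_1\cdots$ with $u_k\in L_k$ is tame.

Ax1 still holds because tameness is unaffected by adding or removing a finite prefix. Ax2 and Ax3 still hold because the set of words $u_0u_1\cdots$ is invariant under regrouping and distributes over unions. Now $L^\omega=\infty$ for every nonempty $L$, so (P) holds. By Theorem B, this is an iteration semiring-semimodule pair.

To see that Ax4 fails, take an infinite word $w_0w_1\cdots$ over $\{b,c\}$ that is not ultimately periodic. No word $a^{r_0}w_0a^{r_1}w_1\cdots$ is tame, since erasing the letter $a$ preserves tameness. Hence $\prod_k\{a\}^{r_k}\{w_k\}=1$ for every choice of exponents, whereas $\prod_k\{a\}^*\{w_k\}=\infty$.

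## References

1. S. L. Bloom and Z. Ésik, *Iteration Theories: The Equational Logic of Iterative Processes*, Springer, 1993.
2. D. Cachera, U. Fahrenberg and A. Legay, An ω-algebra for real-time energy problems, *Logical Methods in Computer Science* 15(2) (2019), paper 17. arXiv:1701.08524.
3. J. H. Conway, *Regular Algebra and Finite Machines*, Chapman and Hall, 1971.
4. Z. Ésik, U. Fahrenberg and A. Legay, \*-Continuous Kleene ω-algebras, arXiv:1501.01118 (2015). Short version in the proceedings of DLT 2015.
5. Z. Ésik, U. Fahrenberg and A. Legay, \*-Continuous Kleene ω-algebras for energy problems, proceedings of FICS 2015. arXiv:1509.03015.
6. Z. Ésik, U. Fahrenberg, A. Legay and K. Quaas, An algebraic approach to energy problems I: \*-continuous Kleene ω-algebras, *Acta Cybernetica* 23 (2017), 203–228.
7. Z. Ésik and W. Kuich, On iteration semiring-semimodule pairs, *Semigroup Forum* 75 (2007), 129–159.
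8. D. Kozen, A completeness theorem for Kleene algebras and the algebra of regular events, *Information and Computation* 110 (1994), 366–390.
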